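\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sh}{sh}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ee}{\mathrm{e}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Asymptotics for Polynomials with Non-Elemental Galois Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R32, 11R09; Secondary 11R45, 11G35, 20B05}

\begin{document}
\begin{abstract}
Let $G$ be a transitive subgroup of $S_m\wr S_r$ acting on $r$-tuples of $k$-subsets of $\{1,\ldots,m\}$.
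For all but finitely many triples $(r,m,k)$ with $rk\ge3$, we prove an asymptotic formula $cH(\log H)^q$ for the number of monic integer polynomials of height at most $H$ with Galois group $G$.
The same holds for the action on $k$-tuples when $k\ge 3$.
For $rk=2$ the formula can fail, and we prove an upper bound whose exponent is $2+o(1)$ as $m\to\infty$.
\end{abstract}
\maketitle

\section{Introduction}

A basic problem of probabilistic Galois theory is to count the integer polynomials in a large box that have a prescribed Galois group.
We use the notation of Ben-Porath \cite{BP1}.
The height $H(f)$ is the largest absolute value of a coefficient of $f$, and $[m]:=\{1,\ldots,m\}$.
For a permutation group $(G,\Omega)$ of degree $n$, let $B(H;G,\Omega)$ be the set of monic separable $f\in\ZZ[x]$ with $H(f)\le H$ whose Galois group, acting on the roots, is isomorphic to $(G,\Omega)$.
Bhargava \cite{Bh} proved that $|B(H;G,\Omega)|\ll H^{n-1}$ for $n\ge3$ and $G\ne S_n$, as predicted by van der Waerden \cite{vdW}.

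Suppose that $G$ is transitive.
Let $\FF=\FF(G,\Omega)$ be the set of isomorphism classes of fields $\QQ[x]/(f)$ arising from these polynomials.
If $\FF$ is empty there is nothing to count, so \emph{we assume throughout that $\FF\neq\emptyset$}.
One field already accounts for $\gg H$ polynomials, so the exponent of $H$ is at least $1$.
For $L\in\FF$ let $D_L$ be the absolute value of its discriminant, $(r_1,r_2)$ its signature and $q_L=r_1+r_2-1$.
Put
\begin{equation}\label{eq:constant}
 q:=\max_{L\in\FF}q_L\le n-1,\qquad
 c(G,\Omega):=\frac1{q!}\sum_{L\in\FF,\ q_L=q}\frac{2^{r_1}(2\pi)^{r_2}}{|\Aut L|\sqrt{D_L}}.
\end{equation}

\subsection*{Primitive wreath product actions}

Let $1\le k\le m/2$, $rk\ge2$, $\Omega=\binom{[m]}{k}^r$ and $n=\binom mk^r$.
A subgroup $G\le S_m\wr S_r$ that is transitive on $\Omega$ is called non-elemental of type $(r,m,k)$.
For primitive groups of this kind, Bhargava \cite[Corollary 3]{Bh} obtained the exponent $O(\sqrt n\log^2n)$.
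Ben-Porath \cite[Theorems 1.1 and 1.2]{BP1} proved
\begin{equation}\label{eq:old}
 |B(H;G,\Omega)|\ll
 \begin{cases}
 H^{r\left(\binom mk+r-1\right)+1+\epsilon},& r\ge2,\\
 H^{mk+1+\epsilon},& r=1.
 \end{cases}
\end{equation}
More recently, Ben-Porath \cite[Theorem 1.3]{BP2} deduced from the uniform Bombieri--Lang theorem of Alp\"oge et al.\ the bound $H^7$ for every transitive subgroup of a primitive group other than $A_n$ and $S_n$.
This covers the types with $k<m/2$.
The same paper reports a formalized proof of the exponent $11/2+\epsilon$.

Our main result reaches the exponent $1$, with an asymptotic formula.

\begin{thm}\label{thm:main}
There is an absolute constant $n_0$ with the following property.
Let $(G,\Omega)$ be non-elemental of type $(r,m,k)$, with $rk\ge3$ and $n\ge n_0$.
Then the series in \eqref{eq:constant} converges, and as $H\to\infty$,
\begin{equation}\label{eq:main}
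 |B(H;G,\Omega)|\sim c(G,\Omega)\,H(\log H)^q .
\end{equation}
\end{thm}

For $G=S_m\wr S_r$ the set $\FF$ contains totally real fields, so $q=n-1$.
No form of the Bombieri--Lang conjecture is used in this paper.

We have not computed $n_0$, but some lower bound on $n$ is necessary.
Indeed, $(S_2\wr S_3,[2]^3)\cong(S_4\times S_2,[4]\times[2])$.
This group occurs for $\gg H^2$ polynomials, with roots $\pm\sqrt2\beta_i$, where the $\beta_i$ are the roots of a general quartic of height $\ll H^{1/2}$.
The condition $rk\ge3$ is also necessary, by part (b) of the next theorem.
Put
\[
 \gamma(G):=\frac{m\log|G|}{n\log m}.
\]

\begin{thm}\label{thm:two}
Let $(G,\Omega)$ be non-elemental of type $(r,m,k)$ with $rk=2$.
\begin{enumerate}
\item[(a)] Fix $\epsilon>0$. If $m$ is sufficiently large in terms of $\epsilon$, then
\[
 |B(H;G,\Omega)|\ll H^{\max(1,\gamma(G))+\epsilon}\le H^{2+\epsilon}.
\]
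\item[(b)] If $G=S_m\wr S_r$ and $m\ge4$, then $|B(H;G,\Omega)|\gg H^{1+(m-2)/m^2}$.
\end{enumerate}
\end{thm}

Together, the two theorems improve \eqref{eq:old} and the bounds of \cite{BP2} for all but finitely many types.
For $rk=2$ we do not determine the optimal exponent.
We expect it to be $1+o(1)$ as $m\to\infty$, but prove this only when $\gamma(G)\le1+o(1)$.

\subsection*{$k$-homogeneous and $k$-transitive actions}

The case $r=1$ above is that of a $k$-homogeneous group acting on $k$-subsets.
Let $[m]_k$ be the set of $k$-tuples of distinct elements of $[m]$.
For $k$-transitive groups acting on $[m]_k$, the exponent in \cite[Theorem 1.3]{BP1} is $m+1+\epsilon$.

\begin{thm}\label{thm:tuples}
Let $G\le S_m$ be $k$-transitive and $\Omega=[m]_k$.
If $k\ge3$ and $|\Omega|\ge n_0$, then \eqref{eq:main} holds.
If $k=2$ and $m$ is sufficiently large in terms of $\epsilon>0$, then $|B(H;G,\Omega)|\ll H^{1+\epsilon}$.
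\end{thm}

\subsection*{Methods}

We regard the roots of $f$ as a point of $\Aff^\Omega$.
First we show that, outside a fixed subvariety $V$ of dimension less than $\eta n$, the root field has discriminant $\ll H^C$ with $C$ independent of $n$.
The proof uses auxiliary polynomials with forced vanishing, in the spirit of the gcd bounds of Garc\'ia-Fritz and Pasten \cite{GP}.
We then sum over fields, following the strategy of \cite{LT1}.
As in \cite{Bh}, the fields are counted through the action of degree $rm$.
This gives the main term.

Next we cover the points of $V$ by few curves, using the determinant method of Bombieri and Pila \cite{BoP} in one dimension after another (compare \cite{ELV}).
We apply it to the coefficients of the partial products $\prod_{v\in A}(x-\alpha_v)$, which are the main tool of \cite{BP1}.

Finally, we count points on each curve as Dietmann \cite{Di} does, and control the curves of small degree through their ramification.
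Here we use products of differences of nearby roots, which also appear in \cite{BP2}, and an orbifold argument like that of Pakovich \cite{Pa}.
For primitive groups, Neftin and Zieve \cite{NZ} have far more precise results on covers of small genus.

\subsection*{Organization}
Section~\ref{sec:groups} contains the combinatorial lemmas.
Section~\ref{sec:counting} carries out the three steps above.
The theorems are deduced in Section~\ref{sec:proofs}.

\section{Group actions}\label{sec:groups}

\subsection*{Definitions and notation}

From now on $rk\ge2$, and either $\Omega=\binom{[m]}k^r$ with $k\le m/2$, or $\Omega=[m]_k$ with $k<m$ and $r=1$.
Put $R=S_m\wr S_r$, $n=|\Omega|$ and $\mu=rm$, and let $G\le R$ be transitive on $\Omega$.
The symbol $o(1)$ always refers to $n\to\infty$, uniformly in these data.
Constants implied by $\ll$ and $O(\cdot)$ may depend on $n$ and on anything declared fixed, but not on $H$.

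The group $R$ acts faithfully on the set $[r]\times[m]$ of $\mu$ \emph{letters}, permuting the \emph{blocks} $\{i\}\times[m]$.
A point $v\in\Omega$ uses $k$ letters of each block.
Replacing one of them by an unused letter of the same block gives a \emph{neighbour} of $v$.
This defines a connected $R$-invariant graph of valency $\kappa=rk(m-k)$.
A \emph{line} consists of a point and the $m-k$ neighbours obtained by replacing one given letter.
The number of lines is $rkn/(m-k+1)\le rk^2n/m$.
Since $n\ge(m/k)^{rk}$ and $n\ge2^{rk}$,
\begin{equation}\label{eq:sizes}
 rk\le\log_2n,\qquad \mu,\kappa\le n^{1/(rk)}(\log_2n)^2,\qquad \log|G|\le\mu\log\mu .
\end{equation}
For a permutation $g$ of $\Omega$, let $\ind(g)$ be $n$ minus the number of its cycles.
Then $g$ moves at most $2\ind(g)$ points.

\subsection*{Wreath products}

\begin{lemma}\label{lem:wreath}
\begin{enumerate}
\item[(a)] If $g\in R$ moves $u$ letters, then $\ind(g)\ge un/(4\mu)$.
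Consequently $\sum_{1\ne g\in R}\ee^{-\delta\ind(g)}<1$ when $n$ is large in terms of $\delta>0$.
\item[(b)] An element of $R$ that fixes a point and all its neighbours is trivial.
If $rk=2$, the same holds for every automorphism of the graph.
\item[(c)] An abelian normal subgroup $A$ of a transitive group $\Gamma\le R$ has exponent at most $mn^{o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In $[m]_k$, a proportion $u/m$ of the tuples start with a moved letter.
In $\binom{[m]}k^r$, for each moved letter $a$, a proportion at least $k/(2m)$ of the points use $a$ but not $ga$.
Such a point is moved, and it arises from at most $rk$ letters $a$.
In both cases $g$ moves at least $un/(2\mu)$ points.
At most $\mu^u$ elements move exactly $u$ letters, so the sum is at most $\sum_{u\ge1}(\mu\ee^{-\delta n/(4\mu)})^u$.
This tends to $0$ by \eqref{eq:sizes}.

(b) If $g\in R$ fixes $v$ and the neighbour in which $a$ is replaced by $b$, then it fixes $a$ and $b$.
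Every letter occurs in this way.
If $rk=2$, inspection of $[m]^2$, $\binom{[m]}2$ and $[m]_2$ shows that a point $w\ne v$ not adjacent to $v$ is determined by the set of common neighbours of $v$ and $w$.

(c) Let $O$ be an orbit of $\Gamma$ on letters.
Every point of $\Omega$ uses the same number of letters from $O$.
Comparing neighbours shows that $O$ is a union of blocks, say $r_O$ of them.
The orbits of $A$ in $O$ have a common size dividing $r_Om$, and $A$ induces a regular group on each.
Hence the exponent of $A$ divides $m\operatorname{lcm}_O(r_O)$.
As $\sum_O r_O=r\le\log_2n$, Landau's bound $\exp(O(\sqrt{r\log r}))$ for this least common multiple finishes the proof.
\end{proof}

\subsection*{Invariant matroids}

Consider a $G$-invariant matroid of rank $j\ge1$ on $\Omega$, with closure operator $\cl$.
It has no loops.
Every translate of a basis meets $\cl(X)$ in at most $|X|$ points.
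Averaging over $G$ gives
\begin{equation}\label{eq:closure}
 |\cl(X)|\le |X|\,n/j\qquad(X\subset\Omega).
\end{equation}

\begin{lemma}\label{lem:lines}
If $j\ge2$, some line has rank at least $2$.
If $rk\le3$, $m$ exceeds an absolute constant, and every line has rank at most $t$, then $j\le3(6t)^7$.
\end{lemma}

\begin{proof}
If every line has rank $1$, then neighbours have the same closure, and $j=1$ by connectedness.

Let $w=rk\le3$.
A tuple in $[m]^w$ determines a point of $\Omega$, unless it repeats a letter within a block.
Pull the matroid back to $[m]^w$, making these exceptional tuples loops.
Every axis-parallel line then has rank at most $t$.
Choose, uniformly and independently, a point $y\in[m]^w$ and sequences $A_i$ of $a_i=(6t)^{2^{i-1}}$ elements of $[m]$, for $1\le i\le w$.
Put
\[
 Y_i=A_1\times\cdots\times A_i\times\{y_{i+1}\}\times\cdots\times\{y_w\}.
\]
Among $a_i+1$ random points of a line, at most $t$ lie outside the closure of the others.
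By symmetry and the union bound,
\[
 \Pr[Y_{i-1}\not\subset\cl(Y_i)]\le a_1\cdots a_{i-1}\,t/a_i=1/6.
\]
So for some choice of the $A_i$, the set $\cl(Y_w)$ contains half of $[m]^w$.
Its image contains a third of $\Omega$ when $m$ is large.
Since $|Y_w|\le(6t)^7$, the claim follows from \eqref{eq:closure}.
\end{proof}

\begin{lemma}\label{lem:random}
Suppose $j\ge\eta n$ with $0<\eta\le1$.
There are a $G$-invariant set $\mathcal E$ of at most $8n/\eta$ ordered pairs of distinct points, and a random independent set $S$, such that
\[
 \Pr[v,w\in S]\ge\eta^2/256\qquad\text{whenever $v\ne w$ and $(v,w)\notin\mathcal E$.}
\]
\end{lemma}

\begin{proof}
Let $X$ contain each point independently with probability $p$.
The set $S=\{v\in X:v\notin\cl(X\setminus v)\}$ is independent.
The function $\psi(p)=\Pr[v\in\cl(X\setminus v)]$ does not depend on $v$, and $\psi(p)\le p/\eta$ by \eqref{eq:closure}.
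By the mean value theorem we can choose $p\in[\eta/8,\eta/4]$ with $\psi'(p)\le2/\eta$.

Write $X'=X\setminus\{v,w\}$.
Russo's formula gives $\psi'(p)=\sum_{w\ne v}\pi_{vw}$, where
\[
 \pi_{vw}=\Pr[v\in\cl(X'\cup w)\setminus\cl(X')].
\]
So $\mathcal E=\{(v,w):\pi_{vw}>1/4\}$ has the required size.
Let $(v,w)\notin\mathcal E$.
As $\psi(p)\le1/4$, with probability at least $1/4$ we have $v,w\notin\cl(X')$ and $v\notin\cl(X'\cup w)$.
The exchange axiom then gives $w\notin\cl(X'\cup v)$.
Independently of this event, $v,w\in X$ with probability $p^2\ge\eta^2/64$.
\end{proof}

\section{Counting polynomials by group actions}\label{sec:counting}

\subsection*{Definitions and notation}

The group $G$ permutes the coordinates $x_v$ of $\Aff^\Omega$.
A \emph{$G$-point} is a tuple $\alpha\in\CC^\Omega$ of distinct algebraic integers whose Galois orbit is $G\alpha$.
Put
\[
 f_\alpha=\prod_v(x-\alpha_v),\qquad M(\alpha)=\prod_v\max(1,|\alpha_v|),\qquad D_\alpha=D_{\QQ(\alpha_v)}.
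\]
Mahler's inequalities give $M(\alpha)\asymp H(f_\alpha)$.
Let $\XX(H)$ be the set of $G$-points with $H(f_\alpha)\le H$.
It maps onto $B(H;G,\Omega)$.

Closed subsets of $\Aff^\Omega$ are defined over $\QQ$, and their degree is the sum of the degrees of their geometric components.
A \emph{$G$-variety} is a $G$-stable closed subset $W$ that is irreducible over $\QQ$.
Algebraic independence of the $x_v$ in $\QQ(W)$ defines a $G$-invariant matroid of rank $\dim W$ on $\Omega$.

\begin{lemma}\label{lem:decompose}
The $G$-points of a closed set $V$ lie on finitely many $G$-varieties contained in $V$, whose number and degrees are bounded in terms of $n$ and $\deg V$.
\end{lemma}

\begin{proof}
We may assume that $V$ is irreducible over $\QQ$.
If it contains a $G$-point $\alpha$, it contains $G\alpha$, so $\alpha\in\bigcap_ggV$.
Unless $V$ is $G$-stable, this intersection has smaller dimension.
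Conclude by induction and B\'ezout's inequality.
\end{proof}

\subsection*{Discriminants}

\begin{prop}\label{prop:disc}
Fix $0<\eta\le1$.
There is $C\ge1$, depending only on $\eta$, such that the following holds when $n$ is large in terms of $\eta$.
There is a closed set $V\subset\Aff^\Omega$ with $\dim V<\eta n$ such that $D_\alpha\ll M(\alpha)^C$ for all $G$-points $\alpha\notin V$.
\end{prop}

\begin{proof}
Fix a $G$-variety $W$ with $\dim W\ge\eta n$.
By Lemma~\ref{lem:decompose} and induction on dimension, it suffices to prove the inequality on $W$ outside a proper closed subset.
Take $\mathcal E$ and $S$ from Lemma~\ref{lem:random}, and put
\[
 \delta=\eta^2/1024,\qquad d=\lceil8\ee^3/\delta\rceil,\qquad Q=\prod_{(v,w)\in\mathcal E}(x_v-x_w).
\]
The degree of $Q$ in each variable is at most $16/\eta$.

\emph{Step 1: an auxiliary polynomial for each value of $S$.}
Let $1\ne g\in G$.
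In each cycle $c$ of $g$ choose a point $v_c$, and attach to $g^hv_c$ the node $\zeta_{|c|}^h$, where $\zeta_e=\exp(2\pi i/e)$.
Let $t_c=|S\cap c|$ and order $S\cap c$.
For $0\le a<t_c$, let $y_{c,a}$ be the divided difference of the first $a+1$ variables of $S\cap c$ with respect to their nodes.
The $y_{c,a}$ form a basis of the linear forms in $(x_v)_{v\in S}$.
Give $y_{c,a}$ the weight $a/|c|$, and put
\[
 u=u(S,g)=\sum_{c:\,t_c\ge1}(t_c-1).
\]

We claim that there is a nonzero $P_S\in\overline\QQ[x_v:v\in S]$, of degree less than $d$ in each variable, with the following property.
For every $g\ne1$ with $u\ge\delta\ind(g)$, each monomial in the $y_{c,a}$ occurring in $P_S$ has weight at least $u$.

Fix such a $g$.
The exponent of $y_{c,0}$ is always less than $t_cd$.
Counting each monomial with multiplicity $\ee^{u-\text{weight}}$ shows that the number of coefficients required to vanish is at most
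\[
 \ee^u\prod_{c:\,t_c\ge1}t_cd\prod_{a=1}^{t_c-1}\frac1{1-\ee^{-a/|c|}}
 \le (4\ee)^ud^{|S|-u}\prod_{c:\,t_c\ge2}\frac{|c|^{t_c-1}}{(t_c-1)!}.
\]
Here we used $t\le2^{t-1}$, and $1-\ee^{-x}\ge x/2$ on $[0,1]$.
By the multinomial theorem, the last product is at most $(2\ind(g))^u/u!\le(2\ee/\delta)^u$.
So $g$ imposes at most $d^{|S|}\ee^{-u}\le d^{|S|}\ee^{-\delta\ind(g)}$ linear conditions on $d^{|S|}$ unknowns.
The claim follows from Lemma~\ref{lem:wreath}(a).

Scale $P_S$ so that its coefficients are algebraic integers, both in the $x_v$ and in each system $y_{c,a}$.
Since $S$ is independent, no conjugate of $P_S$ vanishes on a geometric component of $W$.
After removing a proper closed subset, we may assume that $P_S(\alpha)\ne0$ for every $S$.

\emph{Step 2: divisibility.}
Let $p>n$ be prime.
Take any embedding $\overline\QQ\subset\overline\QQ_p$, with valuation normalized by $\ord p=1$.
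Ramification at $p$ is tame, so $\QQ_p^{\rm ur}(\alpha)=\QQ_p^{\rm ur}(\pi)$ with $\pi^e=p$.
The automorphism $\pi\mapsto\zeta_e\pi$ sends each $\alpha_v$ to $\alpha_{gv}$, for some $g\in G$, and $\ord D_\alpha=\ind(g)$.
For each cycle $c$ there is a polynomial $\Phi_c$ with integral coefficients in $\QQ_p^{\rm ur}$ such that
\[
 \alpha_{g^hv_c}=\Phi_c\bigl(\zeta_{|c|}^h\pi^{e/|c|}\bigr)\qquad\text{for all }h.
\]
A divided difference of order $a$ annihilates $X^b$ for $b<a$, and takes the other powers of $X$ to integer polynomials in the nodes.
Hence $\ord y_{c,a}(\alpha)\ge a/|c|$.
By Step 1, for every $S$,
\[
 \ord P_S(\alpha)\ge u(S,g)-\delta\ind(g).
\]

Give each ordered pair of distinct points $v,w$ of a cycle $c$ the mass $1/|c|$.
This is at most $\ord(\alpha_v-\alpha_w)$, and the total mass is $\ind(g)$.
If $\mathcal E$ carries at least half of the mass, then $\ord Q(\alpha)\ge\ind(g)/2$.
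Otherwise, Lemma~\ref{lem:random} gives
\[
 \EE\,u(S,g)\ge\EE\sum_c\frac{t_c(t_c-1)}{|c|}\ge2\delta\ind(g).
\]
In both cases
\[
 \ord Q(\alpha)+\EE\ord P_S(\alpha)\ge\delta\ord D_\alpha .
\]

The numbers $Q(\alpha)$ and $P_S(\alpha)$ are nonzero algebraic integers.
Their conjugates are $\ll M(\alpha)^{16/\eta}$ and $\ll M(\alpha)^d$, respectively.
The primes $p\le n$ contribute a bounded factor to $D_\alpha$.
Taking norms, we obtain $D_\alpha^\delta\ll M(\alpha)^{16/\eta+d}$.
\end{proof}

\subsection*{Summing over fields}

For $L\in\FF$, let $b_L(H)$ be the number of $f\in B(H;G,\Omega)$ with $\QQ[x]/(f)\cong L$.

\begin{lemma}\label{lem:field}
\begin{enumerate}
\item[(a)] Fix $C\ge1$. Uniformly for $H\ge2$ and $D_L\ll H^C$,
\[
 b_L(H)\ll H(\log H)^{q_L}D_L^{-1/(2C)}.
\]
\item[(b)] For fixed $L$, as $H\to\infty$,
\[
 b_L(H)\sim\frac{2^{r_1}(2\pi)^{r_2}}{q_L!\,|\Aut L|\sqrt{D_L}}\,H(\log H)^{q_L}.
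\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\beta\in\OO_L$ put $M_L(\beta)=\prod_\sigma\max(1,|\sigma\beta|)$, where $\sigma$ runs over the embeddings $L\to\CC$.
Decompose $\max(1,|\sigma\beta|)$ dyadically at all archimedean places but one.
This covers the $\beta$ with $M_L(\beta)\ll H$ by $O((\log H)^{q_L})$ boxes $|\sigma\beta|\le T_\sigma$ with $\prod_\sigma T_\sigma\asymp H$.

Let $\lambda_1\le\cdots\le\lambda_n$ be the successive minima of $\OO_L$ for the norm $H^{1/n}\max_\sigma|\sigma\beta|/T_\sigma$.
Then $\lambda_1\gg1$, and $\prod\lambda_i\asymp D_L^{1/2}$ by Minkowski's second theorem.
The dual lattice is the inverse different, whose nonzero elements have field norm at least $1/D_L$ in absolute value.
By transference, $\lambda_n\ll D_L^{1/n}\ll H^{C/n}$.
So the number of lattice points in the box is
\[
 \ll\prod_i\max(1,H^{1/n}/\lambda_i)\ll\prod_iH^{1/n}\lambda_i^{-1/C}\ll HD_L^{-1/(2C)}.
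\]

(b) By \cite[Theorem 1.1]{Ba} with $e=1$,
\[
 |\{\beta\in\OO_L:M_L(\beta)\le H\}|\sim\frac{2^{r_1}(2\pi)^{r_2}}{q_L!\sqrt{D_L}}H(\log H)^{q_L}.
\]
Consider the $\beta$ with $M_L(\beta)\ll H$.
Those in proper subfields number $O(H^{1/2}(\log H)^n)$.
Those with a conjugate of modulus at most $2^n$ lie in $O((\log H)^{q_L-1})$ boxes as above, since $q_L\ge1$.
For all the others, the constant term is the largest coefficient of the minimal polynomial, whose height is therefore $M_L(\beta)$.
Each polynomial has $|\Aut L|$ roots in $L$.
\end{proof}

\begin{prop}\label{prop:mainterm}
Fix $0<\eta\le1$, let $n$ be large in terms of $\eta$, and let $V$ be as in Proposition~\ref{prop:disc}.
Then $c(G,\Omega)<\infty$, and there is a function $b(H)\sim c(G,\Omega)H(\log H)^q$ with
\[
 0\le|B(H;G,\Omega)|-b(H)\le|\XX(H)\cap V|.
\]
\end{prop}

\begin{proof}
For $L\in\FF$, the action of $G$ on letters defines an \'etale algebra $E$ of degree $\mu$ with the same splitting field as $L$.
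Thus $E$ determines $L$ up to $O(1)$ choices.
Applying Lemma~\ref{lem:wreath}(a) to the tame inertia groups gives $D_E\ll D_L^{4\mu/n}$.

By \cite{LT2}, there are $\ll X^{c\log^2h}$ fields of degree $h\ge2$ and discriminant at most $X$, with $c$ absolute.
Summing dyadically over the factors, there are $\ll X^{c\log^2\mu+1}$ algebras $E$ with $D_E\le X$.
Hence
\[
 |\{L\in\FF:D_L\le X\}|\ll X^{\lambda},\qquad\lambda=4\mu(c\log^2\mu+1)/n=o(1).
\]
Since $C$ depends only on $\eta$, the series $\sum_{L\in\FF}D_L^{-1/(2C)}$ converges for large $n$.

Choose $c_1$ so that $D_\alpha\le c_1H^C$ on $\XX(H)\setminus V$, and put $b(H)=\sum_{D_L\le c_1H^C}b_L(H)$.
The result follows from Lemma~\ref{lem:field} and dominated convergence.
\end{proof}

\subsection*{Covering by curves}

The \emph{shape} of a $G$-point $\alpha$ consists of the set $I=\{v:|\alpha_v|>1\}$ and the permutation $\iota$ with $\overline{\alpha_v}=\alpha_{\iota v}$.
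Define $z=z(\alpha)$ by $z_v=1/\alpha_v$ for $v\in I$, and $z_v=\alpha_v$ otherwise.
A \emph{$\rho$-cluster} is a set $\mathcal A\subset\XX(H)$ of points of one shape such that $z(\mathcal A)$ has diameter at most $\rho$.

\begin{lemma}\label{lem:det}
Fix $s\ge1$ and $\theta>0$, and let $W$ be a $G$-variety.
Assume one of the following:
\begin{enumerate}
\item[(i)] $\dim W\ge s$ and $\theta>\ee|G|^{1/s}/n$;
\item[(ii)] some line has rank at least $s$ on $W$, and $\theta>\frac{s+1}{s}\left(\frac{rk^2n}{m}\right)^{1/s}\frac mn$.
\end{enumerate}
Then for $H$ large, every $H^{-\theta}$-cluster lies in a hypersurface over $\QQ$ of degree $O(1)$ that does not contain $W$.
The constants are independent of $W$.
\end{lemma}

\begin{proof}
We choose sets $A_1,\ldots,A_b\subset\Omega$ of a common size $\ell$, and $a$ coefficients of each polynomial $\prod_{v\in A_t}(x-x_v)$, so that these $s=ab$ coefficients are algebraically independent on $W$.
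In case (i) take $s$ independent singletons, so $a=\ell=1$, and put $N=|G|$.
In case (ii) take the line, so $b=1$ and $\ell\le m$, and put $N=rk^2n/m$.
In both cases $(A_1,\ldots,A_b)$ has at most $N$ translates under $G$.

Let $d$ be large.
Consider the $Z=\binom{d+a}a^b$ monomials in the chosen coefficients that have degree at most $d$ in each of the $b$ groups.
Let $\mathcal A$ be a $\rho$-cluster with $\rho=H^{-\theta}$.
Form the matrix whose rows are the values of these monomials at the points of $G\mathcal A$.
This set of points is Galois stable, so the kernel of the matrix is defined over $\QQ$.
It therefore suffices to show that all $Z\times Z$ minors vanish.
Suppose that one of them, $\xi$, does not.
It is an algebraic integer, and each of its conjugates is again such a minor.

Divide the row of a point $\beta$ by $\prod_t\prod_{v\in A_t,\,|\beta_v|>1}\beta_v^d$.
The result lists the monomials of degree exactly $d$ in each of $b$ vectors $y_t\in\CC^{a+1}$.
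Here $y_t$ consists of the leading coefficient and the chosen coefficients of
\[
 \prod_{v\in A_t,\,|\beta_v|\le1}(x-z_v(\beta))\prod_{v\in A_t,\,|\beta_v|>1}(z_v(\beta)x-1).
\]
Write $\beta=g\alpha$ with $\alpha\in\mathcal A$, and sort the rows into at most $N$ classes according to $(g^{-1}A_t)_t$.
Within a class, each $y_t$ is bounded and varies by $O(\rho)$.
After a unitary change of coordinates depending on the class, $y_t=(O(1),O(\rho),\ldots,O(\rho))$.
So each row has the form
\[
 \sum_{\mathbf e\in\ZZ_{\ge0}^s}O(\rho^{|\mathbf e|})\,w_{\mathbf e},
\]
a sum of $O(1)$ terms, where the $w_{\mathbf e}$ are bounded vectors depending only on the class.

Expand a minor multilinearly.
A nonzero term uses $Z$ distinct pairs (class, $\mathbf e$), and at most $N\binom{T+s}s$ pairs have $|\mathbf e|\le T$.
The normalized minor is therefore $\ll\rho^{ZE}$, where, as $d\to\infty$,
\[
 E\sim\frac s{s+1}\Bigl(\frac{s!\,Z}N\Bigr)^{1/s}\sim\frac{sd}{s+1}\Bigl(\frac{s!}{a!^bN}\Bigr)^{1/s}.
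\]
By transitivity, the geometric mean over $G\beta$ of the modulus of the normalizing factor is $M(\beta)^{db\ell/n}$.
Taking the geometric mean of the conjugates of $\xi$ gives $1\ll H^{db\ell/n-\theta E}$.
This is false for large $d$ and $H$, provided that
\[
 \theta>\frac{s+1}s\cdot\frac{b\ell}n\Bigl(\frac{a!^bN}{s!}\Bigr)^{1/s}.
\]
This inequality holds in case (ii).
It holds in case (i) because $(s+1)^s<\ee^ss!$.
\end{proof}

We use a theorem of Wongkew \cite{Wo}.
Consider a real algebraic set of dimension at most $j$ in $\mathbb R^n$, defined by equations of bounded degree.
For $0<\rho'\le\rho$, its intersection with a ball of radius $\rho$ is covered by $O((\rho/\rho')^j)$ balls of radius $\rho'$.

\begin{prop}\label{prop:cover}
Fix a closed set $V$ of dimension at most $J$.
Then $\XX(H)\cap V$ is covered by $O(H^\tau)$ $G$-varieties of dimension at most $1$ and degree $O(1)$, where $\tau\le2Jk\sqrt{\mu/n}$ and
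\[
 \tau\le\begin{cases}9J/n+o(1),&rk\ge3,\\ 9J/n+\gamma(G)+o(1),&rk=2.\end{cases}
\]
\end{prop}

\begin{proof}
We may assume that $J\ge2$ and that $H$ is large.
Let $\theta_2\ge\cdots\ge\theta_J$ be numbers such that Lemma~\ref{lem:det} applies with $\theta=\theta_j$ to every $G$-variety of dimension at least $j$.
Put $\theta_{J+1}=0$.
We claim, for $j=J,J-1,\ldots,1$, that $\XX(H)\cap V$ is a union of
\[
 O\bigl(H^{j\theta_{j+1}+\theta_{j+1}+\theta_{j+2}+\cdots+\theta_J}\bigr)
\]
$H^{-\theta_{j+1}}$-clusters, each lying on a $G$-variety of dimension at most $j$ and degree $O(1)$.

For $j=J$ this follows from Lemma~\ref{lem:decompose}.
Let $\mathcal A\subset W$ be one of the clusters at a stage $j\ge2$.
The set $z(\mathcal A)$ lies on a complex variety of dimension at most $j$ and degree $O(1)$.
It also lies in $\{\overline{z_v}=z_{\iota v}\}$, which is a real form of $\CC^\Omega$.
The intersection of the two has real dimension at most $j$.
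By Wongkew's theorem, $\mathcal A$ splits into $O(H^{j(\theta_j-\theta_{j+1})})$ $H^{-\theta_j}$-clusters.
If $\dim W=j$, apply Lemmas~\ref{lem:det} and~\ref{lem:decompose} to each of them.
This proves the claim for $j-1$.
The case $j=1$ gives
\[
 \tau=2\theta_2+\theta_3+\cdots+\theta_J .
\]

By Lemmas~\ref{lem:lines} and~\ref{lem:det}, each of the following values of $\theta_j$ is allowed in the stated range:
\[
\begin{array}{lll}
 \text{(A)}&2k\sqrt{\mu/n}& j\ge2;\\[2pt]
 \text{(B)}&3|G|^{1/j}/n& j\ge2;\\[2pt]
 \text{(C)}&m^{-4/3+o(1)}& rk=3,\ j>3\cdot12^7;\\[2pt]
 \text{(D)}&(1+o(1))m/n& rk=2,\ j>3(6\lceil\log^2m\rceil)^7.
\end{array}
\]
These use $s=2$, $s=j$, $s=3$ and $s=\lceil\log^2m\rceil$, respectively, and (C) and (D) require $m$ to be large.
Take $\theta_j$ to be the least available value.
Then (A) gives the first bound on $\tau$.

By (B) and \eqref{eq:sizes}, the terms with $j\ge\mu\log\mu$ contribute at most $9J/n$.
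Consider the terms with $j<\mu\log\mu$.
If $rk\ge4$, they contribute at most $n^{-1/8+o(1)}$ by (A).
If $rk=3$, they contribute at most $m^{-1/3+o(1)}$ by (A) and (C).

Finally let $rk=2$, so that $\gamma(G)\le2$.
Put $j_1=\log|G|/\log(m/\log^2m)$.
By (A), the terms below the range of (D) contribute at most $m^{-1/2+o(1)}$.
By (D), the other terms with $j\le j_1$ contribute at most $(1+o(1))j_1m/n=\gamma(G)+o(1)$.
By (B), the rest contribute at most $\mu\log\mu\cdot3m/(n\log^2m)=o(1)$.
\end{proof}

\subsection*{Curves}

A \emph{$G$-curve} is a $G$-variety $W$ of dimension $1$ that contains a $G$-point.
The $x_v$ are then distinct nonconstant functions on $W$, and $f=\prod_v(x-x_v)$ has Galois group $G$ over $\QQ(W)^G$.
Let $Y$ be the smooth projective curve with function field $\QQ(W)^G$.
The coefficients of $f$ define a map $Y\to\PP^n$.
Let $\Delta(W)$ be the degree over $\QQ$ of the pullback of the hyperplane at infinity.
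Call $W$ \emph{regular} if $Y$ is geometrically irreducible.

\begin{lemma}\label{lem:curvecount}
Fix $\epsilon>0$, and let $W$ be a $G$-curve of degree $O(1)$.
Then $|\XX(H)\cap W|\ll H^{1/\Delta(W)+\epsilon}$.
If $W$ is not regular, then $|\XX(H)\cap W|\ll1$.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta(W)=O(1)$.
A general linear combination $t$ of the coefficients of $f$ has $[\QQ(Y):\QQ(t)]=\Delta$.
A general linear combination $y$ of fixed generators of $\ZZ[x_v:v\in\Omega]^G$ generates $\QQ(Y)$ over $\QQ(t)$.
In each case only $O(1)$ proper subspaces must be avoided, so we can use integer coefficients of size $O(1)$.

Now $F(t,y)=0$ for some $F$ of degree $O(1)$ that is irreducible over $\QQ$ and has degree $\Delta$ in $y$.
A point of $\XX(H)\cap W$ gives an integer zero of $F$ with $|t|\ll H$ and $|y|\ll H^{O(1)}$.
Each zero arises $O(1)$ times.
By \cite[Theorem 1]{BHB}, in the form given in \cite[Lemma 6]{Di}, the number of integer zeros with $|t|\le T_1$ and $|y|\le T_2$ is $\ll(T_1T_2)^{\epsilon}T_1^{1/\Delta}$.
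This holds for every $\epsilon>0$ and $T_1,T_2\ge2$, uniformly in the coefficients of $F$, and gives the first bound.
If $W$ is not regular, then $F$ is not absolutely irreducible, so it has $O(1)$ rational zeros by B\'ezout's theorem.
\end{proof}

\begin{prop}\label{prop:curves}
\begin{enumerate}
\item[(a)] If $rk\ge3$ and $n$ is large, every regular $G$-curve has $\Delta(W)\ge2$.
\item[(b)] If $rk=2$, the regular $G$-curves with $\Delta(W)\le\Delta_0$ lie in a closed set $V_0$ whose dimension is bounded in terms of $\Delta_0$ alone.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W$ be regular, put $\Delta=\Delta(W)$, and work over $\CC$.
Let $Y'$ be the normalization of the image of $Y$ in $\PP^n$.
Let $\Gamma\le\Gamma'$ be the Galois groups of $f$ over $\CC(Y)$ and $\CC(Y')$.
Then $\Gamma$ is normal in $G$, and $[\Gamma':\Gamma]\le\Delta$.
Each orbit of $\Gamma$ gives a factor of $f$ with nonconstant coefficient vector.
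By Gauss's lemma there are at most $\Delta$ orbits, and by normality they have equal size.

For each $y\in Y'$, extend $\ord_y$ to the splitting field and let $g_y\in\Gamma'$ generate the inertia group.
Put
\[
 p_y(v)=\max(0,-\ord_yx_v),\qquad\lambda_y(v,w)=\ord_y(x_v-x_w)+p_y(v)+p_y(w)\ge0.
\]
Then $\sum_{y,v}p_y(v)\le\Delta$.
If $v\ne w$ lie in one cycle of $g_y$, of length $e$, then $\lambda_y(v,w)\ge1/e$, by the Puiseux expansion of $x_v$ or $1/x_v$.

Let $\mathcal P$ be a $G$-invariant multiset of ordered pairs of distinct points, in which each point occurs at most $h$ times.
It has at most $\Delta$ translates under $\Gamma'$.
The product of $x_v-x_w$ over all these translates is a nonzero function on $Y'$, so its divisor has degree $0$.
Hence
\begin{equation}\label{eq:pairs}
 \sum_y\sum_{(v,w)\in\mathcal P}\lambda_y(v,w)\le h\Delta^2 .
\end{equation}
Taking all pairs gives
\begin{equation}\label{eq:ind}
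 \sum_y\ind(g_y)\le2n\Delta^2 .
\end{equation}

Call $y$ \emph{good} if $g_y\in R$, or if $rk=2$ and $g_y$ is a graph automorphism.
Let $\sh(g)$ be the number of cycles of $g$ that are shorter than its order.
Suppose that $y$ is good and that $v$ lies in such a cycle of $g_y$, of length $e$.
By Lemma~\ref{lem:wreath}(b), $g_y^e$ has an orbit of size $e'\ge2$ on the neighbours of $v$.
Distinct points $w,w'$ of this orbit lie in one cycle of $g_y$, of length at most $ee'$.
Letting $v$ run through its cycle, we get $ee'(e'-1)$ triples $(v,w,w')$, each with $\lambda_y(w,w')\ge1/(ee')$.
Apply \eqref{eq:pairs} to the pairs $(w,w')$, each counted once for every common neighbour.
This gives
\begin{equation}\label{eq:short}
 \sum_{y\text{ good}}\sh(g_y)\le2\kappa^2\Delta^2 .
\end{equation}

(a) Suppose $\Delta=1$.
Then $Y'\cong\PP^1$, the group $\Gamma=\Gamma'\le R$ is transitive, and every $y$ is good.
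Let $e_y$ be the order of $g_y$.
Since $\ind(g_y)\ge n(1-1/e_y)-\sh(g_y)$, we have, for large $n$,
\[
 \sum_y(1-1/e_y)\le2+2\kappa^2/n<2+1/42 .
\]
By Hurwitz's classical observation, a sum of this form that exceeds $2$ is at least $2+1/42$.
So the sum is at most $2$, and the splitting field has genus at most $1$.
A finite group of automorphisms of a curve of genus at most $1$ has an abelian normal subgroup, generated by two elements, of index at most $60$.
Lemma~\ref{lem:wreath}(c) now gives $n\le|\Gamma|\le m^2n^{o(1)}\le n^{2/3+o(1)}$, which is false for large $n$.

(b) Let $\Gamma_0$ be the normal core of $\Gamma$ in $\Gamma'$.
Its orbits have at least $cn$ points, where $c=1/(\Delta\cdot\Delta!)$.
Suppose that $g\in\Gamma'$ moves fewer than $cn/2$ points, and let $\{v,w\}$ be an edge.
By averaging, there is $\sigma\in\Gamma_0$ such that $g$ fixes $\sigma v$ and $\sigma w$.
Then
\[
 g\{v,w\}=(g\sigma^{-1}g^{-1})\{\sigma v,\sigma w\}
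\]
is an edge, because $g\sigma^{-1}g^{-1}\in\Gamma_0\le R$.
So $g$ is a graph automorphism.

Thus at every branch point $y$, either $\ind(g_y)\ge cn/4$, or $y$ is good and $\sh(g_y)\ge n/2$.
As $\kappa^2\le8n$, inequalities \eqref{eq:ind} and \eqref{eq:short} bound the number of branch points by some $b=b(\Delta_0)$.

Now consider all irreducible complex curves of degree at most $\Delta_0$ in the space $\Aff^n$ of monic polynomials, subject to two conditions:
the generic polynomial is separable with nonconstant roots, and the cover of the smooth projective model defined by a root has at most $b$ branch points.
These are constructible conditions on the Chow variety, defined over $\QQ$.
So the union $U$ of the curves is constructible over $\QQ$, and $\dim U$ is the largest transcendence degree of a point of $U(\CC)$.

Each curve has genus at most $\Delta_0^2$.
Its model and branch points are therefore defined over an algebraically closed field of transcendence degree at most $3\Delta_0^2+b$.
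By Riemann's existence theorem, so is the cover.
The cover has at most $\Delta_0$ components, and the root is a function on it with at most $\Delta_0$ zeros and $\Delta_0$ poles.
Specifying these points and one scalar for each component adds at most $3\Delta_0$ to the transcendence degree.
Choosing a point of the curve adds at most $1$.
Hence $\dim U\le3\Delta_0^2+b+3\Delta_0+1$.
Take $V_0$ to be the preimage of $\overline U$ under the finite map $\Aff^\Omega\to\Aff^n$.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

By Proposition~\ref{prop:mainterm}, the upper bounds and the asymptotic formula reduce to estimates for $|\XX(H)\cap V|$.

\subsection*{Primitive wreath product actions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:mainterm} with $\eta=1/100$, and let $n$ be large.
By Proposition~\ref{prop:cover}, the set $\XX(H)\cap V$ is covered by $O(H^{1/10})$ single orbits and $G$-curves of degree $O(1)$.
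By Lemma~\ref{lem:curvecount} and Proposition~\ref{prop:curves}(a), each contains $\ll H^{1/2+1/20}$ of its points.
Hence $|\XX(H)\cap V|\ll H^{2/3}$, and \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
(a) We may assume $\epsilon\le1$.
Apply Proposition~\ref{prop:mainterm} with $\eta=\epsilon/100$, and Proposition~\ref{prop:curves}(b) with $\Delta_0=\lceil4/\epsilon\rceil$.
Let $m$ be large in terms of $\epsilon$.

By Proposition~\ref{prop:cover}, the set $\XX(H)\cap V$ is covered by $O(H^{\gamma(G)+\epsilon/2})$ single orbits and $G$-curves of degree $O(1)$.
By Lemma~\ref{lem:curvecount}, each of them that is not contained in $V_0$ contributes $\ll H^{\epsilon/2}$ points.

The dimension of $V_0$ is bounded in terms of $\epsilon$.
By the first bound of Proposition~\ref{prop:cover}, the set $\XX(H)\cap V_0$ is covered by $O(H^{\epsilon/2})$ orbits and curves of degree $O(1)$.
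Each contributes $\ll H^{1+\epsilon/2}$ points.
Altogether,
\[
 |B(H;G,\Omega)|\ll H(\log H)^q+H^{\gamma(G)+\epsilon}+H^{1+\epsilon}.
\]
Finally, $m!\le m^{m-1}$ gives $\gamma(G)\le2$.

(b) Let $T$ be large and $g=x^m+\sum_{i=2}^ma_ix^{m-i}$, with roots $\beta_1,\ldots,\beta_m$.

If $(r,k)=(1,2)$, take $a_i\in\ZZ$ with $|a_i|\le T^i$, and put $f=\prod_{i<j}(x-\beta_i-\beta_j)$.

If $(r,k)=(2,1)$, take $a_i=b_i+c_i\sqrt2$ with integers $|b_i|,|c_i|\le T^i$.
Let $\beta_j'$ be the roots of the conjugate of $g$, and put $f=\prod_{i,j}(x-\beta_i-\beta'_j)$.

In both cases the roots are $\ll T$, so $H(f)\ll T^n$.
When the parameters are indeterminates, $f$ is separable with group $(R,\Omega)$.
A Hilbert set contains a full residue class of integer vectors, so the same is true for a positive proportion of the $\asymp T^{r(m^2+m-2)/2}$ choices.
Since the roots of $g$ and of its conjugate have sum zero, each $\beta_i$ is a fixed multiple of a sum of roots of $f$.
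So $f$ determines $g$ up to $O(1)$ choices.
With $T\asymp H^{1/n}$, we get the exponent $1+2/m$ in the first case and $1+(m-2)/m^2$ in the second.
\end{proof}

\subsection*{$k$-transitive actions}

\begin{proof}[Proof of Theorem~\ref{thm:tuples}]
Since $[m]_m\cong[m]_{m-1}$ as $S_m$-sets, we may assume $k<m$.
Sections~\ref{sec:groups} and~\ref{sec:counting} include this action, so the proofs of Theorems~\ref{thm:main} and~\ref{thm:two}(a) apply unchanged.
For $k=2$ we have $n=m(m-1)$ and $|G|\le m^{m-1}$, so $\gamma(G)\le1$.
\end{proof}

\end{document}
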